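\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\sdim}{\operatorname{s-dim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\title{Uniformly Regular Geodesics through Prescribed Points\\ of a Rank One Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $M^n$ be a closed rank one manifold of nonpositive curvature. Reinold proved that some compact, flow invariant set of rank one vectors is $\epsilon$-dense in every fibre of $UM$, provided the vectors of higher rank have structured dimension less than $n/2$. We obtain the same conclusion for all rank one surfaces. In higher dimensions we allow the geodesics of higher rank to fill any compact set of covering dimension less than $n/2$, together with disjoint convex pieces of much larger dimension, such as totally geodesic hypersurfaces and product regions.

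For an arbitrary closed rank one manifold we show that the vectors whose orbits stay away from the higher rank set are dense in $U_oM$ for all $o$ outside a set of Hausdorff dimension at most $n-1$.

\section{Preliminaries}

\subsection{Introduction}

Throughout, $M$ is a closed, connected, smooth manifold of nonpositive curvature, of dimension $n\ge2$ and of rank one. The geodesic flow $\phi_t$ acts on the unit tangent bundle $p:UM\to M$. The vectors of rank one form an open invariant set $\R_1$ with complement $\R_>$. We call a vector, or its geodesic, \textbf{uniformly regular} if the closure of its orbit lies in $\R_1$.

\paragraph{Full Invariant Sets}
A set $Z\subset UM$ is full if $p(Z)=M$. Proper closed invariant full sets were found by Burns and Pollicott in constant negative curvature (unpublished, see \cite{Re}). Variable negative curvature was treated by Schroeder \cite{Sch} for $n\geq 3$ and by Buyalo, Schroeder and Walz \cite{BSW} for surfaces. Buyalo and Schroeder \cite{BS} showed that a prescribed rank one vector can be avoided if $n\ge3$. Parkkonen and Paulin \cite{PP} control how far geodesics penetrate into convex sets in negative curvature.

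Reinold \cite{Re} considered the problem of avoiding all of $\R_>$. His conclusion is the following property.
\begin{quote}
\textbf{(F)} For every $\epsilon>0$ there is a compact, flow invariant set $Z_\epsilon\subset\R_1$ such that $Z_\epsilon\cap U_oM$ is $\epsilon$-dense in $U_oM$ for every $o\in M$.
\end{quote}
He proved (F) if $\sdim\R_><n/2$, that is, if $p(\R_>)$ lies in a finite union of submanifolds of dimension less than $n/2$ \cite[Theorems 9.1 and 9.2]{Re}. We know of no later improvement. For a surface this hypothesis forces $\R_>=\emptyset$.

\paragraph{Objective}
One would like to have (F) for every rank one manifold. We prove this for $n=2$. For $n\ge3$ we prove (F) under a hypothesis that allows structured dimension up to $n$, and we prove an almost everywhere version without any hypothesis.

\paragraph{Definition (Slim Sets)}
\textit{A compact set $C\subsetneq M$ is \textbf{convex} if its preimage in the universal cover $X$ is a locally finite union of pairwise disjoint closed convex sets $P$, its \textbf{components}. It is \textbf{slim} if, in addition, no limit set $\partial_\infty P$ contains uncountably many pairwise disjoint compact sets each of which separates the sphere $\partial X$.}

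\paragraph{Main Theorems}\mbox{}

\medskip\noindent\textbf{Theorem \ref{thmA}.}
\textit{Suppose that $n\geq 3$ and $p(\R_>)\subset F\cup C$, where $F$ and $C$ are disjoint compact sets, $F$ has covering dimension less than $n/2$, and $C$ is convex and slim. Then (F) holds. Slimness is automatic if every component has empty interior or is a union of parallel lines.}

\medskip
The case $C=\emptyset$ contains Reinold's theorem, and no smoothness is required of $F$. For $C$ one may take any disjoint union of closed embedded totally geodesic submanifolds of positive codimension. As an example, flatten the cusps of a hyperbolic manifold of finite volume and take the double, keeping the curvature negative outside the flat necks. Then $\sdim\R_>=n-1$ if the necks are hypersurfaces, and $\sdim\R_>=n$ if they are flat collars. The theorem applies in both cases.

\medskip\noindent\textbf{Theorem \ref{thmB}.}
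\textit{Every closed rank one surface of nonpositive curvature has property (F).}

\medskip\noindent\textbf{Theorem \ref{thmC}.}
\textit{For every closed rank one manifold of nonpositive curvature, the uniformly regular vectors are dense in $U_oM$ for all $o$ outside a set of Hausdorff dimension at most $n-1$. Hence for every $\epsilon>0$ some compact invariant subset of $\R_1$ is $\epsilon$-dense in $U_oM$ for all $o$ outside a set of volume less than $\epsilon$.}

\medskip
We do not prove (F) for all rank one manifolds of dimension $n\geq3$. For closed graph manifolds, for instance, we only have Theorem \ref{thmC}.

\subsection{Structure of this Paper}

\paragraph{Section \ref{convex}:} The components of $C$ are contracting, in the sense familiar from rank one axes \cite{BF}. This controls the time a ray spends near them.

\paragraph{Section \ref{rays}:} The directions at a point whose rays follow $\R_>$ for a long time are covered by few open sets with controlled components. We use the absorption of small sets into larger ones, a device from asymptotic dimension theory \cite{BD}.

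\paragraph{Section \ref{geodesics}:} A degree argument produces two opposite good rays. It replaces the intersection of great spheres in \cite{BS,Re}.

\paragraph{Section \ref{surfaces}:} On a surface we find scales at which two opposite sectors expand simultaneously. The inequality $|\nabla K|\le c\sqrt{-K}$ is used as in \cite{GW}. Approximate holonomies through a common far endpoint are a known tool; in \cite{HWY} they compare visual measures at almost every point. We need an estimate at every point.

\paragraph{Section \ref{general}:} We build invariant sets of almost full dimension, in the spirit of Katok's horseshoes \cite{Ka}, and use the smoothing of the X-ray transform. For the regularity of projected invariant measures and functions compare \cite{LL,Le}.

\subsection{Notation and Standard Facts}

We write $M=X/\Gamma$. Sets and functions on $UM$ are lifted to $UX$ without change of notation, and $\tilde F,\tilde C$ are the preimages of $F,C$ in $X$. The open $\eta$-neighbourhood of $P$ is $\U_\eta(P)$. General references for the following facts are \cite{Ba,BGS}.

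\begin{description}
\item[(N1)] For $s>0$, the formula $d_s(v,w):=d(\gamma_v(s),\gamma_w(s))$ defines a metric on $U_oX$. The quotient $d_s/s$ is nondecreasing in $s$ and at least $|v-w|$. The lines parallel to a given line fill a convex set that splits off a factor $\mathbb R$. If there is more than one such line, all have higher rank. A geodesic quadrilateral has angle sum at most $2\pi$, with equality only if it is flat.

\item[(N2)] Let $\mathsf U_t(v)$ be the shape operator of the sphere of radius $t$ with outer normal $v$. As $t\to\infty$ it decreases uniformly to the continuous shape operator $\mathsf U(v)\ge0$ of the horosphere. Let $u(v)$ be the trace and $\lambda(v)$ the smallest eigenvalue of $\mathsf U(v)$. If $\lambda(\phi_tv)=0$, some nonzero normal Jacobi field is parallel on $(-\infty,t]$. So $\lambda$ is positive somewhere on each rank one orbit.

Let $\Theta(x,z)$ be the Jacobian at $z$ of the radial map from $U_xX$ to the sphere about $x$ through $z$. It is symmetric, and $\log\Theta(x,z)=\int_{[x,z]}u+o(d(x,z))$ uniformly.

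\item[(N3)] If $v$ has rank one and $\delta>0$, there are neighbourhoods of $\gamma_v(\pm\infty)$ in $X\cup\partial X$ such that every geodesic joining them passes within $\delta$ of $p(v)$ \cite[Lemma III.3.1]{Ba}.

\item[(N4)] The group $\Gamma$ acts minimally on $\partial X$. Hence $\R_1$ is dense in every fibre. Indeed, a ray asymptotic to a recurrent rank one geodesic accumulates on a parallel of that geodesic, thus on the geodesic itself, and so has rank one.
\end{description}

\section{Hyperbolicity near Convex Sets}\label{convex}

In Sections \ref{convex}--\ref{geodesics} we assume that $n\ge3$ and $p(\R_>)\subset F\cup C$, with $F,C$ compact and disjoint, $C$ convex and $\dim F<n/2$. Fix $\eta\in(0,1)$ such that the components $P$ are more than $4\eta$ away from each other and from $\tilde F$. For a given $P$, let $\bar x$ be the point of $P$ nearest to $x$.

\begin{lemm}\label{bgi}
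There is $\theta_0$ such that $d(\bar x,\bar y)\le\theta_0$ whenever $[x,y]$ misses $\U_\eta(P)$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{bgi}]
For $x,y\notin\U_\eta(P)$ with $\bar x\neq\bar y$ put
\[\alpha(x,y):=\measuredangle_x(\bar x,y)+\measuredangle_y(\bar y,x).\]
Let $x'$ be the point of $[\bar x,x]$ at distance $\eta$ from $P$. The angle sum of the triangle $x,x',y$ gives $\measuredangle_{x'}(\bar x,y)\ge\measuredangle_x(\bar x,y)+\measuredangle_y(x,x')$. Hence $\alpha(x,y)\le\alpha(x',y)$, and in the same way $\alpha(x',y)\le\alpha(x',y')$.

The quadrilateral $\bar x,\bar y,y',x'$ has angles at least $\pi/2$ at $\bar x$ and $\bar y$. So $\alpha(x',y')\le\pi$, and equality means that it is a flat rectangle. In that case the convex function $d(\cdot,P)$ has derivative zero at both ends of $[x',y']$, so it equals $\eta$ on this side.

Suppose there were arbitrarily long such rectangles. Translating their midpoints into a compact set, we would obtain a flat strip with one edge in a component and the other at distance $\eta$ from it. The second edge has higher rank but does not lie in $\tilde F\cup\tilde C$, which is impossible. By compactness there are therefore $\ell,c>0$ such that $d(\bar x,\bar y)=\ell$ implies $\alpha(x,y)\le\pi-c$.

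Now let $[x,y]$ miss $\U_\eta(P)$, with $d(\bar x,\bar y)\ge k\ell$. Choose consecutive points $x_0,\dots,x_k$ on it with $d(\bar x_i,\bar x_{i+1})=\ell$. The two angles at each inner point add up to $\pi$. Thus $(k-1)\pi\le\sum\alpha(x_i,x_{i+1})\le k(\pi-c)$, and $k\le\pi/c$.
\end{proof}

Put $\theta:=4(\theta_0+1)$ and fix $o\in X$. For $v\in U_oX$ the set
\[I_P(v):=\{t\ge0\mid\gamma_v(t)\in\U_\eta(P)\}\]
is an interval. Let $\tau_P(v)\in[0,\infty]$ be its length, let $\tau_P^s(v)$ be the length of $I_P(v)\cap[0,s]$, and set $s_P:=d(o,P)+\theta$.

Apply Lemma \ref{bgi} to the parts of the ray before and after $I_P(v)$. It shows that $\tau_P^s(v)$ differs from $d(\bar o,\overline{\gamma_v(s)})$ by at most $2\theta_0+2\eta$, and that the ray can enter $\U_\eta(P)$ only within $\theta_0+\eta$ of $\bar o$. Since the projection to $P$ is $1$-Lipschitz, we get
\begin{gather}
|\tau_P^s(v)-\tau_P^s(w)|\le d_s(v,w)+\theta,\label{lip}\\
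I_P(v)\ne\emptyset\quad\Longrightarrow\quad s_P-2\theta<\inf I_P(v)<s_P\ \text{ and }\ d(\gamma_v(s_P),\bar o)\le3\theta.\label{entry}
\end{gather}

Let $\Lambda_P\subset U_oX$ be the compact set of directions pointing to $\partial_\infty P$. These rays have unbounded projection to $P$, so they eventually stay in $\U_\eta(P)$. Hence the $\Lambda_P$ are pairwise disjoint. By \eqref{entry} and (N1), $\Lambda_P$ has diameter at most $6\theta/s_P$. So the $\Lambda_P$ form a \textbf{null family}: only finitely many have diameter above any given positive number.

\begin{lemm}\label{slim}
If every component has empty interior or is a union of parallel lines, then $C$ is slim.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{slim}]
We show that any two separating compact subsets of $\Lambda_P$ meet. If $P$ has empty interior, take $o$ in its relative interior. Then $\Lambda_P$ lies in an equator of $U_oX$, and no proper closed subset of an equator separates.

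Now let $P$ be a union of parallel lines. If $\partial_\infty P$ had interior points, finitely many of its translates would cover $\partial X$ by (N4). Distinct translates are disjoint and $\partial X$ is connected, so we would have $P=X$. Thus $\Lambda_P$ is nowhere dense.

Take $o\in P$. As $P$ is a product with $\mathbb R$, the set $\Lambda_P$ consists of two poles and a union of meridians. The remaining open meridians together with one pole form a connected dense subset of the sphere. So a separating subset of $\Lambda_P$ contains both poles.
\end{proof}

\section{Avoiding Higher Rank Vectors along Rays}\label{rays}

Put $m:=\lfloor(n-3)/2\rfloor$, so that $\dim F\le m+1$. The set $\cS:=\R_>\cap p^{-1}(F)$ is closed, symmetric and flow invariant. In this section we cover the bad directions at $o$ by $m+1$ open sets.

\subsection{Two Lemmas on the Small Part}

An \textbf{$(\alpha,\beta)$-cover} of a metric space is a cover by sets of diameter at most $\alpha$, each carrying one of the colours $0,\dots,m$, such that distinct sets of equal colour are at least $\beta$ apart.

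\begin{lemm}\label{cover}
There are $\rho\in(0,\eta]$, $s_0\geq1$ and an open neighbourhood $W$ of $\cS$ in $UM$, with $p(W)\subset\U_\eta(F)$, such that for all $o\in X$ and $s\ge s_0$ the set
\[E_s:=\{v\in U_oX\mid\phi_sv\in W\}\]
has an $(\eta,\rho)$-cover with respect to $d_s$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{cover}]
Let $A\subset\cS$ be a nonempty compact set of outer normals of one horosphere. The map $(w,t)\mapsto\gamma_w(t)$ embeds $A\times[0,1]$ in $\tilde F$. Since $\dim(A\times[0,1])=\dim A+1$ for compact metric spaces \cite{Hu}, we have $\dim p(A)=\dim A\le m$. By Ostrand's theorem \cite{Os}, $p(A)$ can then be covered by $m+1$ finite families of arbitrarily small open subsets of $X$, with disjoint closures within each family.

It follows that for every $\alpha>0$ there are $\beta\in(0,\alpha]$, $s_0$ and $W$ such that the part of $E_s$ in any $d_s$-ball of radius one has an $(\alpha,\beta)$-cover. Otherwise take counterexamples with $\beta\to0$, $s\to\infty$ and $W$ shrinking to $\cS$. After translating by $\Gamma$ and passing to a subsequence, the vectors $\phi_sv$ in question accumulate only on a set $A$ as above. A cover of $p(A)$ then gives a contradiction.

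The space $(U_oX,d_s)$ is isometric to a subset of $X$, which has bounded geometry. So it is covered by $q$ families of unit balls, with centres at least $4$ apart in each family and with $q$ depending only on $M$. Thus $E_s$ is a union of $q$ parts, each of which has an $(\alpha,\beta)$-cover as above.

For the $i$-th part use $(\alpha_i,\beta_i)$, where $\alpha_1=\eta/2$ and $\alpha_{i+1}=\beta_i/10$. Take the largest $s_0$ and the intersection of the sets $W$. Suppose the first $i$ parts together have an $(\alpha,\beta_i)$-cover. A set of the next cover is closer than $\beta_{i+1}$ to at most one old set of its colour. If there is one, unite them. This gives an $(\alpha+4\alpha_{i+1},\beta_{i+1})$-cover of the first $i+1$ parts. We end with an $(\eta,\beta_q)$-cover.
\end{proof}

\begin{lemm}\label{shrink}
For each neighbourhood $W'$ of $\cS$ in $UM$ there is $N(W')$ with the following property. Let $s'\ge s+N(W')$, and let $B\subset U_oX$ have $d_{s'}$-diameter at most $6\theta$. If there are $v,w\in B$ with $d(\gamma_v(s),\tilde F)\le2\eta$ and $\phi_sw\notin W'$, then $B$ has $d_s$-diameter less than $\rho/4$.
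\end{lemm}

\begin{proof}[Proof of Lemma \ref{shrink}]
Otherwise there are examples with $s'-s\to\infty$ and $w'\in B$ with $d_s(w,w')\ge\rho/10$. By (N1), $s\to\infty$. Modulo $\Gamma$, a subsequence of the triples $\phi_sv,\phi_sw,\phi_sw'$ converges to three parallel normals of one horosphere, the last two of them distinct. By (N1) their parallel set is connected and consists of lines of higher rank. It comes within $2\eta$ of $\tilde F$, so it lies in $\tilde F$. Hence $\lim\phi_sw\in\cS$, a contradiction.
\end{proof}

\subsection{Choice of Constants and Construction}

\begin{enumerate}
\item Choose any $N\ge\max\{s_0,N(W)\}$.
\item Let $W_1$ be the set of $v\in W$ with $\gamma_v([0,N])\subset\U_\eta(F)$. It is an open neighbourhood of $\cS$.
\item Choose $T\ge\max\{8\theta,N,2N(W_1)\}$.
\end{enumerate}
These choices do not depend on $o$. For $s\in\{N,2N,\dots\}$ let $\mathcal P_s$ be the finite set of components with $s\le s_P<s+N$, and put
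\[Y_s:=\overline{\{v\in U_oX\mid\tau_P(v)>T\text{ for some }P\in\mathcal P_s\}}.\]
If $w\in Y_s$, then \eqref{lip} and \eqref{entry} give a $P\in\mathcal P_s$ with $\tau_P(w)\ge T-\theta$. In particular $s_P\in I_P(w)$, and so $\phi_sw\notin W_1$.

We define two kinds of \textbf{obstacles}. Each obstacle $b$ has a colour, a time $s_b$, an open \textbf{core} $B_b\subset U_oX$ and a \textbf{hull} $B_b'\supset B_b$.
\begin{itemize}
\item Each component $P$ is an obstacle of the first kind. It has colour $0$, time $s_P$, and
\[B_P:=\{\tau_P>3T\},\qquad B_P':=\{\tau_P>2T\}.\]
\item For $s\in\{N,2N,\dots\}$, each nonempty set $b$ of a fixed $(\eta,\rho)$-cover of $E_s$ is an obstacle of the second kind. It keeps its colour, has time $s$, and
\begin{align*}
B_b&:=\{v\mid d_s(v,b)<\rho/4\}\setminus Y_s,\\
B_b'&:=\{v\mid d_s(v,b)<\rho/2,\ \tau_P(v)\le2T\text{ for all }P\in\mathcal P_s\}.
\end{align*}
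\end{itemize}
Only finitely many obstacles have time below a given bound. Call an obstacle \textbf{essential} if its core is not covered by the cores of strictly earlier obstacles, of whatever colour. Let $O^i$ be the union of the essential cores of colour $i$. Then $O^0\cup\dots\cup O^m$ is the union of all cores.

\subsection{Properties of the Construction}

Every hull $B_b'$ has $d_{s_b}$-diameter at most $6\theta$. At time $s_b$ its rays lie outside $\U_\eta(P)$ for every component $P\ne b$. If moreover $s_P\le s_b$, then $I_P(v)\subset(s_P-2\theta,s_b)$ for all $v\in B'_b$, by \eqref{entry}. With \eqref{lip} this gives
\begin{equation}\label{osc}
\tau_P(v)\le s_b-s_P+2\theta,\qquad|\tau_P(v)-\tau_P(w)|\le7\theta\qquad(v,w\in B_b').
\end{equation}

\begin{lemm}\label{nest}
Let $a\ne b$ be essential obstacles of equal colour with $s_a\le s_b$. If $B_b'$ meets $B_a$, then $B_b'\subset B_a'$.
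\end{lemm}

\begin{proof}[Proof of Lemma \ref{nest}]
If $a$ is of the first kind, this follows from \eqref{osc}. Let $a$ be of the second kind, with time $s$. Its core misses the hulls of the other obstacles of the same kind, time and colour. It also misses the hulls of all $P\in\mathcal P_s$, as these lie in $Y_s$. So $s_b\ge s+N$. By \eqref{osc} we have $\tau_P\le T+7\theta\le2T$ on $B_b'$ for all $P\in\mathcal P_s$.

It remains to show that $B_b'$ has $d_s$-diameter less than $\rho/4$. A vector $v\in B_a\cap B_b'$ satisfies $d(\gamma_v(s),\tilde F)\le2\eta$. Since $b$ is essential, some $w\in B_b$ lies in no core of time $s$. So $\phi_sw\notin W$ or $w\in Y_s$. In the first case Lemma \ref{shrink} applies with $W'=W$. In the second case $\phi_sw\notin W_1$, and $\tau_P(w)\ge T-\theta$ for some $P\in\mathcal P_s$. Then \eqref{osc} gives $s_b\ge s+T-3\theta\ge s+N(W_1)$, and Lemma \ref{shrink} applies with $W'=W_1$.
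\end{proof}

\begin{prop}[Summary]\label{summary}\mbox{}
\begin{enumerate}
\item Every compact connected subset of $O^i$ lies in the hull of a single obstacle of colour $i$.
\item There is a compact invariant set $Z\subset\R_1$, independent of $o$, that contains the image in $UM$ of every $v\in U_oX$ with $v,-v\notin O^0\cup\dots\cup O^m$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{summary}]
1. Cover the set by finitely many essential cores of colour $i$, and add these one at a time, the latest first. We claim that at each stage every connected component of the union lies in the hull of one of the obstacles added so far. When $B_a$ is added, the old components that meet it lie in $B_a'$ by Lemma \ref{nest}. The other old components do not change. This proves the claim.

2. Let $Z$ consist of the vectors whose orbit has no closed segment of length $7T$ inside $W_1\cap(-W_1)$, and none inside $p^{-1}\U_\eta(C)$. It is closed and invariant, and it misses $\R_>$. If $v$ lies in no core, then $\tau_P(v)\le3T$ for all $P$, and $\phi_sv\notin W_1$ for $s=N,2N,\dots$. A segment of $\gamma_v$ of length $7T$ has a part longer than $3T$ on one side of $o$. So if neither $v$ nor $-v$ lies in a core, then $v\in Z$.
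\end{proof}

\section{From Rays to Geodesics}\label{geodesics}

The components of $O^0$ can be large and can separate the sphere, so a dimension count does not suffice to find two opposite good rays. Slimness closes this gap.

\begin{lemm}\label{top}
Let $V$ be a small round open ball in $S^{n-1}$, $n\ge3$. Let each of $\cL^+,\cL^-$ be a countable null family of pairwise disjoint compact subsets of $S^{n-1}$, none of which contains uncountably many disjoint separating compact sets. For $j\in\mathbb N$ let $A_j^+,A_j^-,O_j^1,\dots,O_j^{n-3}$ be open sets such that
\begin{enumerate}
\item the diameters of the components of the $O_j^i$ tend to zero uniformly as $j\to\infty$;
\item every subsequential Hausdorff limit of continua $K_j\subset A_j^\pm$ is a point or lies in a member of $\cL^\pm$.
\end{enumerate}
Then for large $j$ these $n-1$ sets do not cover $\overline V$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{top}]
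\emph{Step 1: a separating set.} The members of $\cL^-$ are nowhere dense, so some $\xi\in V$ lies in none of them. Collapsing each member of a disjoint null family to a point gives a compact Hausdorff space. Hence there is a continuous function $\chi$, constant on each member of $\cL^-$, with $\chi(\xi)=1$ and $\chi=0$ outside $V$. For all but countably many $t\in(0,1)$ the level $\chi^{-1}(t)$ misses all members of $\cL^-$.

For such $t$ let $\Omega_1$ be the component of $\{\chi>t\}$ containing $\xi$. Let $\Omega_2$ be the component of $S^{n-1}\setminus\overline{\Omega}_1$ containing $S^{n-1}\setminus V$. The set
\[\Sigma:=\partial\Omega_2\subset\partial\Omega_1\subset\chi^{-1}(t)\subset V\]
separates $\Omega_1$ from $\Omega_2$. Different values of $t$ give disjoint sets $\Sigma$. So we can fix $t$ such that $\Sigma$ lies in no member of $\cL^+$.

\emph{Step 2: a loop.} Choose two distinct points of $\Sigma$ that do not lie in a common member of $\cL^+$. As $\cL^+$ is a null family, there are disjoint closed balls $B_1,B_2\subset V$ about them such that no member of $\cL^+$ meets both.

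The set $\Omega_2\cap V$ is connected, because $\Omega_2$ contains a connected collar of $\partial V$. So for $i=1,2$ we can join the interiors of $B_1$ and $B_2$ by a path $\beta_i\subset\Omega_i\cap V$. Let $D_i\subset\Omega_i\cap V$ be a compact neighbourhood of $\beta_i$. Identify $\overline V$ with a Euclidean ball in $\mathbb R^{n-1}$. We may take the $\beta_i$ polygonal and close them up inside $B_1$ and $B_2$ to a polygonal loop. Extend the loop to a piecewise linear map $g:\Delta\to V$ of a $2$-disc. The set $B_1\cup B_2\cup D_1\cup D_2$ is a neighbourhood of the loop.

For large $j$, no component of $A_j^+$ meets both $B_1$ and $B_2$, by assumption 2. Likewise no component of $A_j^-$ meets both $D_1$ and $D_2$, since a limit continuum would meet $\Sigma$.

\emph{Step 3: degree.} Suppose the sets cover $\overline V$ for some large $j$. Then they still cover it after $A_j^\pm$ are replaced by suitable compact subsets $K^\pm$. By Step 2 and Tietze's theorem there is a continuous $f=(f_1,f_2):S^{n-1}\to\mathbb R^2$ with
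\[f_1|_{B_1}=1,\quad f_1|_{B_2}=-1,\quad f_2|_{D_1}=1,\quad f_2|_{D_2}=-1,\]
and with $|f_1|=1$ on $K^+$ and $|f_2|=1$ on $K^-$. The map $f\circ g$ has winding number $\pm1$ on $\partial\Delta$.

The set $Q:=\overline V\cap f^{-1}(0)$ is covered by the components of the $O_j^i$, with multiplicity at most $n-3$. A partition of unity gives a map $h:Q\to\mathbb R^{n-1}$, close to the inclusion, whose image lies in finitely many simplices of dimension at most $n-4$. (For $n=3$, $Q$ is empty.) After a small translation, $h(Q)$ misses $g(\Delta)$. Extend $h$ to $\overline V$, still close to the identity. Then
\[\Delta\times\overline V\to\mathbb R^2\times\mathbb R^{n-1},\qquad(x,y)\mapsto\bigl(f(y),\,h(y)-g(x)\bigr)\]
has no zero.

For large $j$ the linear homotopy from $h$ to the identity creates no zero on the boundary. Indeed, $g(\Delta)$ stays away from $\partial V$, and $f\ne0$ on a neighbourhood of the loop that does not depend on $j$. Next deform $f(y)$ through $f((1-s)y+sg(x))$ to $f(g(x))$, which does not change the zero set. Finally contract $g$ in the second entry to a point $y_0\in V$. We reach the map $(f(g(x)),y-y_0)$, which has degree $\pm1$. This is a contradiction.
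\end{proof}

\begin{theo}\label{thmA}
Suppose that $n\geq3$ and $p(\R_>)\subset F\cup C$, where $F$ and $C$ are disjoint compact sets, $\dim F<n/2$, and $C$ is convex and slim. Then (F) holds. Slimness is automatic if every component has empty interior or is a union of parallel lines.
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmA}]
The last sentence is Lemma \ref{slim}. Carry out Section \ref{rays} with $N_j\to\infty$, hence $T_j\to\infty$, and let $Z_j$ be the set from Proposition \ref{summary}.

If (F) fails, there are $\epsilon>0$ and points $o_j\to o$ in $X$ such that $Z_j$ misses an $\epsilon$-ball in $U_{o_j}X$. Identify these fibres with $U_oX$ by parallel transport. Along a subsequence, a fixed closed ball $\overline V$ misses every $Z_j$. So it is covered by the sets $\pm O^0,\dots,\pm O^m$ constructed at $o_j$.

We apply Lemma \ref{top} with $A_j^\pm=\pm O^0$ and $\cL^\pm=\{\pm\Lambda_P\}$. There are $2m\le n-3$ other sets, and we add an empty one if necessary. By Proposition \ref{summary} and (N1) their components have diameter at most $6\theta/N_j$.

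A continuum $K_j\subset A_j^+$ lies in the hull of an obstacle $b_j$, so its diameter is at most $6\theta/s_{b_j}$. If the limit is not a point, the times $s_{b_j}$ are bounded. Along a subsequence $b_j$ is then a fixed component $P$. Since $T_j\to\infty$, \eqref{entry} shows that the limit lies in $\Lambda_P$. The same applies to $A_j^-$. Thus Lemma \ref{top} gives a contradiction.
\end{proof}

\begin{rema}
The dimension of $F$ entered only at the start of the proof of Lemma \ref{cover}. It is enough that $\cS$ meets the outer normal field of each horosphere in a set of covering dimension at most $(n-3)/2$.
\end{rema}

\section{Surfaces}\label{surfaces}

Now let $n=2$, and let $k:=-K\ge0$, where $K\not\equiv0$ is the Gaussian curvature. We construct geodesics that visit a compact part of $\{k>0\}$ with bounded gaps.

Let $y$ be the angle at $o\in X$ and $\gamma_y$ the corresponding geodesic. Let $J(y,t)$ solve $J''=kJ$ along $\gamma_y$ with $J(0)=0$ and $J'(0)=1$, and put
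\[S(y,t):=\int_0^tJ(y,s)\,ds.\]
As the curvature is bounded, there is $c_1$ with $J'\le c_1J$ and $J\le c_1S$ for $t\ge1$. No constant in this section depends on $o$.

\subsection{Distortion and Expansion}

\begin{lemm}\label{dist}
There is $c_0>0$ with $|\partial_y\log J|\le c_0S$. Consequently, if $|y'-y|\le1/(4c_0S(y,t))$, then $\frac12\le J(y',s)/J(y,s)\le2$ for $0<s\le t$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{dist}]
A nonnegative smooth function on $M$ satisfies $|\nabla k|\le c\sqrt k$. Hence $|\partial_yk|\le c\sqrt k\,J$. Fix $y$ and $t$. Let $j''=kj$ with $j(0)=1$ and $j(t)=0$, and put $G:=Jj$. The Wronskian $J'j-Jj'=1$ is a sum of two nonnegative terms. So $|G'|\le1$ and $J'G\le J$.

Multiply the equation $(\partial_yJ)''=k\,\partial_yJ+(\partial_yk)J$ by $j$ and integrate. Since $j'(t)=-1/J(t)$, this gives
\[\partial_y\log J(y,t)=\int_0^t(\partial_yk)\,G.\]
As $G$ vanishes at $0$ and $t$,
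\[\int_0^tkJG^2=\int_0^tJ''G^2=-2\int_0^tJ'GG'\le2S.\]
By Cauchy--Schwarz, $\int_0^t\sqrt k\,JG\le\sqrt2\,S$. This proves the first claim.

It follows that $|\partial_yS|\le c_0\int_0^tJS=c_0S^2/2$, so $1/S$ is $(c_0/2)$-Lipschitz in $y$. Thus $S(\cdot,t)\le2S(y,t)$ between $y$ and $y'$, and $\log J(\cdot,s)$ changes by at most $1/2$.
\end{proof}

Put $\bar u(v):=u(-v)$ and
\[I(v):=\int_0^\infty\exp\Bigl(-\int_0^s\bar u(\phi_\sigma v)\,d\sigma\Bigr)ds\in(0,\infty].\]
By the invariance of the Liouville measure,
\[\int_{UM}\bar u\,I=\int_{UM}\int_0^\infty\bar u(\phi_{-s}v)\exp\Bigl(-\int_{-s}^0\bar u(\phi_\sigma v)\,d\sigma\Bigr)ds\,dv\le\vol(UM).\]
The equation $u'=k-u^2$ and $u\ge0$ show that $u$ and $\bar u$ are positive over $\{k>0\}$. Hence
\begin{equation}\label{integrable}
I\text{ is integrable over }p^{-1}\{k\ge\kappa\}\text{ for every }\kappa>0.
\end{equation}

By Pesin's theorem \cite{Pe}, the Liouville measure restricted to $\R_1$ is ergodic. (It is now known that $\R_1$ has full measure \cite{RRW}, but we do not need this.) Let $3a>0$ be the mean of $u$ over $\R_1$. The next lemma transfers this typical expansion to every circle.

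\begin{lemm}\label{expand}
For every $\kappa>0$ there is $\delta>0$ such that the following holds for all $x_0\in X$ with $k(x_0)\ge\kappa$. We have $k\ge\kappa/2$ on $\U_{3\delta}(x_0)$, and the length of
\[E:=\{\gamma_y(t)\in\U_\delta(x_0)\mid J(y,t+T)<e^{aT}J(y,t)\}\]
tends to zero as $T\to\infty$, uniformly in $o$, $x_0$ and $t\ge1$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{expand}]
Choose $\delta$ so that the first claim holds and $3\delta$-balls embed in $M$. We also require that $u$ differs by at most $a$ along any two geodesic segments of length at least one that stay within $2\delta$ of each other. Below, $c$ denotes constants depending only on $M$, $\kappa$ and $\delta$.

For $x=\gamma_y(t)\in E$ put $z:=\gamma_y(t+T)$. Constancy of the Wronskian gives
\[J(y,t+T)=\Theta(x,z)\bigl(J'(y,t)+\mathsf U_T(-\dot\gamma_y(t))\,J(y,t)\bigr).\]
Here $J'\ge0$, and $\mathsf U_T(-\dot\gamma_y(t))\ge\bar u(\dot\gamma_y(t))\ge1/c$. So the length elements of the two circles about $o$ satisfy
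\begin{equation}\label{elements}
dx\le c\,dz/\Theta(x,z).
\end{equation}

For $x'$ near $x$ let $w\in U_{x'}X$ point to $z$. We apply Lemma \ref{dist} with centre $z$. Since circles are at least as curved as horocycles, the ratio $S/J$ at $x'$ is at most $I(w)$. So the derivative of $\log\Theta(\cdot,z)$ along the circle about $z$, with respect to arc length, is at most $c_0I(w)$ in absolute value.

For $r\in[T,T+\delta]$ take the arc of length $2\delta$ centred at $\gamma_y(t+T-r)$ on the circle of radius $r$ about $z$. Let $D_z$ be the union of these arcs. On each arc use the inequality $\max f\le\int(f/2\delta+|f'|)$ for $f=1/\Theta(\cdot,z)$, and then integrate in $r$. This yields
\begin{equation}\label{trace}
\frac1{\Theta(x,z)}\le c\int_{D_z}\frac{1+I(w)}{\Theta(x',z)}\,dx'.
\end{equation}

The geodesic $\gamma_w$ stays within $2\delta$ of $\gamma_y(t+\cdot)$ on $[0,T]$. Since $J'/J\ge u$ and $x\in E$, the vector $w$ belongs to
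\[\mathcal E_T:=\Bigl\{w\Bigm|k(p(w))\ge\kappa/2,\ \int_0^Tu(\phi_sw)\,ds\le2aT\Bigr\}.\]
For fixed $x'$ the map $z\mapsto w$ is injective on the outer circle. It satisfies $dw=\cos\psi\,dz/\Theta(x',z)$, where the angle $\psi=\measuredangle_z(x,x')$ is small. By \eqref{elements}, \eqref{trace} and Fubini's theorem, the length of $E$ is at most $c\int_{\mathcal E_T}(1+I)$, the integral being taken in $UM$. This tends to zero by Birkhoff's theorem, \eqref{integrable} and dominated convergence.
\end{proof}

\subsection{Construction of a Geodesic}

Write $\gamma_y^\pm(t):=\gamma_y(\pm t)$, and let $J^\pm,S^\pm$ be the functions $J,S$ along these two rays. Call $(y,r,t^+,t^-)$ \textbf{$\Lambda$-balanced} if for both signs
\[t^\pm\ge1,\qquad k(\gamma^\pm_y(t^\pm))\ge1/\Lambda,\qquad rS^\pm(y,t^\pm)\le1,\qquad rJ^\pm(y,t^\pm)\ge1/\Lambda.\]
Take $\delta$ from Lemma \ref{expand} for $\kappa=1/\Lambda$, and put $b=b(\Lambda):=\min\{1,\,1/(8c_0),\,\delta/(8c_1)\}$. For a $\Lambda$-balanced quadruple and $|y'-y|\le2br$, Lemma \ref{dist} gives
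\begin{equation}\label{near}
\gamma^\pm_{y'}(t^\pm)\in\U_\delta(\gamma_y^\pm(t^\pm)),\qquad rS^\pm(y',t^\pm)\le2,\qquad rJ^\pm(y',t^\pm)\ge\frac1{2\Lambda}.
\end{equation}

\begin{lemm}\label{step}
There is $\Lambda_0$ such that for every $\Lambda$ there is $T=T(\Lambda)$ with the following property. If $(y,r,t^+,t^-)$ is $\Lambda$-balanced, there is a $\Lambda_0$-balanced $(y_1,r_1,t_1^+,t_1^-)$ with
\[|y_1-y|\le b(\Lambda)r,\qquad r_1\le r/2,\qquad t^\pm+1\le t_1^\pm\le t^\pm+T.\]
\end{lemm}

\begin{proof}[Proof of Lemma \ref{step}]
Take $T$ so large that the lengths in Lemma \ref{expand} are at most $b/(4\Lambda)$. By \eqref{near}, each sign then excludes a set of angles of measure at most $br/2$ from $[y-br,y+br]$. So this interval contains a $y_1$ with $J^\pm(y_1,t^\pm+T)\ge e^{aT}J^\pm(y_1,t^\pm)$ for both signs. From now on we evaluate at $y_1$. For large $T$,
\[rS^\pm(t^\pm)\le2\le e^{aT/4},\qquad rS^\pm(t^\pm+T)\ge\frac{e^{aT}}{2c_1\Lambda}\ge e^{aT/2}.\]

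For $\sigma\in[aT/4,aT/2]$ define $s^\pm(\sigma)\in[t^\pm,t^\pm+T]$ by $rS^\pm(s^\pm)=e^\sigma$. Then $ds^\pm/d\sigma=S^\pm/J^\pm$, while $s^++s^-$ increases by at most $2T$. So there is one value of $\sigma$ at which
\[S^\pm(s^\pm)\le L\,J^\pm(s^\pm)\quad\text{for both signs, where }L:=8/a.\]
Put $r_1:=re^{-\sigma}$. Since $S/J\ge1/c_1$, we have $s^\pm\ge t^\pm+4L+1$ for large $T$.

Fix a sign and omit it. Suppose $k\le(4L)^{-2}$ on $[s-4L,s]$. Then $J''\le J(s)/(4L)^2$ there, so $J$ lies at most $J(s)/8$ below its chord. This gives $S(s)\ge4L(\frac12-\frac18)J(s)>LJ(s)$, which is false. Hence $k\ge(4L)^{-2}$ at some time $t_1\in[s-4L,s]$. At this time $r_1S\le1$ and $r_1J\ge e^{-4Lc_1}/L$. So we can take $\Lambda_0:=\max\{16L^2,Le^{4Lc_1}\}$.
\end{proof}

\begin{theo}\label{thmB}
Every closed rank one surface of nonpositive curvature has property (F).
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmB}]
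A sector of positive angle contains arbitrarily large balls, so it meets $\{k>0\}$ far from its vertex. Hence the vectors for which both rays meet $\{k>0\}$ after time one form an open set that is dense in every fibre. By compactness there are $\Lambda$ and $r_0\le\epsilon/4$ such that every fibre has an $\epsilon/2$-dense set of angles $y_0$ belonging to $\Lambda$-balanced quadruples $(y_0,r_0,t_0^+,t_0^-)$ with $t_0^\pm\le\Lambda$.

Iterating Lemma \ref{step} gives $\Lambda_0$-balanced quadruples $(y_i,r_i,t_i^+,t_i^-)$ for $i\geq 1$. The $y_i$ converge to some $y$ with $|y-y_0|\le\epsilon/2$ and $|y-y_i|\le2b(\Lambda_0)r_i$ for $i\ge1$. By \eqref{near} and Lemma \ref{expand}, $k(\gamma_y(\pm t_i^\pm))\ge1/(2\Lambda_0)$ for all $i\ge1$.

So $\gamma_y$ meets $\{k\ge1/(2\Lambda_0)\}$ in every closed time interval of length $2\Lambda+2T(\Lambda)+T(\Lambda_0)$. The vectors with this property form a compact invariant subset $Z_\epsilon$ of $\R_1$.
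\end{proof}

\section{Arbitrary Rank One Manifolds}\label{general}

We now assume nothing about $\R_>$. Let $\mathcal G$ be the manifold of oriented geodesics of $X$. It has dimension $2n-2$ and carries the Liouville measure $\vol$. Distances in $\mathcal G$ refer to a fixed chart.

\subsection{Large Sets of Uniformly Regular Geodesics}

The \textbf{tube} $\cT(x,z)\subset\mathcal G$ consists of the geodesics that meet first the closed $\delta$-ball about $x$ and then the one about $z$.

\begin{lemm}\label{tube}
Let $\kappa>0$. If $\delta$ is small and then $\ell:=d(x,z)$ is large, the following holds.
\begin{enumerate}
\item $\bigl|\log\vol\cT(x,z)+\int_{[x,z]}u\bigr|\le\kappa\ell$.
\item Let $q\in[x,z]$ lie in a fixed compact set, at distance at least $2$ from $x$ and $z$. If the integrals of $\lambda$ over $[q,x]$ and $[q,z]$, both directed away from $q$, are at least $H$, then $\diam\cT(x,z)\le e^{\kappa\ell-H}$.
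\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Lemma \ref{tube}]
By convexity, all geodesics of the tube stay $O(\delta)$-close to $[x,z]$ in $UX$. So $u$ and $\lambda$ differ along them by less than $\kappa/2$ from their values on $[x,z]$.

Parametrize geodesics by their crossing points $x',z'$ with the discs normal to $[x,z]$ at $x$ and $z$. The tube lies between the sets given by discs of radius $\delta$ and $2\delta$. The Liouville density is $\cos\psi_1\cos\psi_2/\Theta(x',z')$, where $\psi_1,\psi_2$ are the small angles with the normals of the discs. So the first claim follows from (N2).

For the second claim move one endpoint at a time. A normal Jacobi field vanishing at the fixed endpoint satisfies $|J|'\ge\lambda|J|$, and $|J'|$ is at most a constant times $|J|$ near $q$.
\end{proof}

\begin{prop}\label{frostman}
Let $A\subset\mathcal G$ be a compact set of rank one geodesics of positive measure, and let $0<\epsilon<1$. For arbitrarily small $r_0$ there is a probability measure $\mu$ whose support is a compact set of uniformly regular geodesics within $r_0$ of $A$, and which gives mass at most $r^{2n-2-\epsilon}$ to every ball of radius $r\le r_0$.
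\end{prop}

\begin{proof}[Proof of Proposition \ref{frostman}]
\emph{Constants.} By (N2) the Birkhoff averages of $\lambda$ are positive almost everywhere on $\R_1$. So there are $a>0$ and a compact set $A_1\subset UX$ of positive measure, tangent to geodesics of $A$, such that the forward averages of $\lambda$ along $v$ and $-v$ exceed $2a$ for all $v\in A_1$. Choose $v_0\in A_1$ all of whose neighbourhoods meet $A_1$ in positive measure, and put $q:=p(v_0)$.

Fix $\kappa$ much smaller than $a\epsilon$. Then choose $\delta$ as in Lemma \ref{tube}, much smaller than the injectivity radius of $M$ and than the distance from $v_0$ to $\R_>$. We also take it so small that the $O(\delta)$-perturbations below change $u$ and $\lambda$ by at most $\kappa$. Implied constants depend only on $M$.

\emph{Letters.} By (N3) there are $\alpha\le\delta$ and $L$ such that every segment from $V^-$ to $V^+$ passes within $\delta$ of $q$, where
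\[V^\pm:=\{x\mid d(q,x)\ge L,\ \measuredangle_q(\pm v_0,x)\le\alpha\}.\]
Call $g\in\Gamma$ a \textbf{letter} if $\measuredangle_q(\pm v_0,g^{\pm1}q)\le\alpha/2$ and $d(q,gq)\ge L+10\delta/\alpha$. For a letter we have $q\in gV^-$. So a segment from $q$ to $gV^+$ passes within $\delta$ of $gq$, which shows $gV^+\subset V^+$. Likewise $g^{-1}V^-\subset V^-$. Consequently, if $h_{i+1}=h_ig_i$ with letters $g_i$, and $x_i:=h_iq$, then
\begin{equation}\label{shadow}
d(x_j,[x_i,x_l])\le\delta\qquad\text{for }i<j<l.
\end{equation}

Choose a neighbourhood $\mathcal K$ of $v_0$, based in $\U_\delta(q)$, so small that $h^{-1}h'$ is a letter whenever a sufficiently long orbit segment runs from $h\mathcal K$ to $h'\mathcal K$. Almost every $v\in A_1\cap\mathcal K$ returns to $\Gamma\mathcal K$ with positive frequency under $\phi_1$ and under $\phi_{-1}$. For large $t$ the pigeonhole principle therefore gives integers $t_\pm\in[t,2t]$, a number $H$, and a subset of $A_1\cap\mathcal K$ of measure at least $t^{-4}$ on which
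\[\phi_{\pm t_\pm}v\in\Gamma\mathcal K,\qquad\int_0^t\lambda(\phi_s(\pm v))\,ds\ge2at,\qquad H\le\int_{-t_-}^{t_+}u(\phi_sv)\,ds\le H+1.\]

Let $\mathcal A$ be the finite set of pairs $(h,h')$ with $\phi_{-t_-}v\in h\mathcal K$ and $\phi_{t_+}v\in h'\mathcal K$ for such a $v$. The tubes $\cT(hq,h'q)$ cover the geodesics of these vectors. Hence Lemma \ref{tube} gives
\[\#\mathcal A\ge e^{H-O(\kappa t)}.\]
Different pairs give different letters $h^{-1}h'$. Indeed, if two pairs differ by left multiplication with $f\in\Gamma$, convexity gives $d(q,fq)\le4\delta$, and so $f=1$.

\emph{Words.} For $\omega\in\mathcal A^{\mathbb Z}$ put $(h_0,h_1):=\omega_0$, and let $g_i$ be the letter of $\omega_i$. This defines points $x_i$ for all $i\in\mathbb Z$. Put $\cT_k(\omega):=\cT(x_{-k},x_{k+1})$. By \eqref{shadow}, each geodesic in this tube passes within $2\delta$ of $x_{-k},\dots,x_{k+1}$ in turn. So it follows, within $O(\delta)$, translates of $2k+1$ of the chosen orbit segments. With $r_0:=e^{-at}$, Lemma \ref{tube} gives
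\[\vol\cT_k(\omega)\ge e^{-(2k+1)(H+O(\kappa t))},\qquad\diam\cT_k(\omega)\le r_0^{k+1}.\]

Tubes belonging to different words $\omega_{-k}\dots\omega_k$ are disjoint. To see this, take a geodesic in $\cT_k(\omega)$. It passes within $O(\delta)$ of $q$, and the fixed times $t_\pm$ locate $x_0$ and $x_1$ up to $O(\delta)$. As these points lie in $\Gamma q$, they are determined exactly. The remaining $x_i$ are then determined one after another in the same way.

By \eqref{shadow}, a limit $\gamma_\omega$ of the segments $[x_{-k},x_{k+1}]$ lies in every $\cT_k(\omega)$. So it is unique, depends continuously on $\omega$, and lies within $r_0$ of $A$. Near each $x_i$ its tangent vector is $O(\delta)$-close to $h_iv_0$, and these passages have bounded gaps. Hence $\gamma_\omega$ is uniformly regular.

\emph{The measure.} Let $\mu$ be the image of the uniform Bernoulli measure under $\omega\mapsto\gamma_\omega$. For $r\le r_0$ choose $k\geq0$ with $r^2\le r_0^{k+1}\le r$. If $\gamma_\omega$ lies in a ball $B_r$, then $\cT_k(\omega)\subset B_{2r}$. Counting disjoint tubes, we find
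\[\mu(B_r)\le\vol(B_{2r})\,e^{(2k+1)O(\kappa t)}\le\vol(B_{2r})\,r^{-O(\kappa/a)}\le r^{2n-2-\epsilon}\]
for large $t$.
\end{proof}

\subsection{The Exceptional Points}

\begin{theo}\label{thmC}
The uniformly regular vectors are dense in $U_oM$ for all $o$ outside a set of Hausdorff dimension at most $n-1$. For every $\epsilon>0$ some compact invariant subset of $\R_1$ is $\epsilon$-dense in $U_oM$ for all $o$ outside a set of volume less than $\epsilon$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{thmC}]
The set $\mathcal Z$ of uniformly regular vectors is an increasing union of compact invariant subsets of $\R_1$. So the second claim follows from the first. For the first it suffices to show, for each $V$ in a countable basis of $UX$, that the Borel set $p(V)\setminus p(V\cap\mathcal Z)$ has Hausdorff dimension at most $n-1$.

Suppose not. By Frostman's lemma this set contains the compact support of a measure $\nu\neq0$ of finite $\alpha$-energy, for some $\alpha\in(n-1,n)$. Thus $\nu$ lies in the Sobolev space $H^{(\alpha-n)/2}$, whose order exceeds $-1/2$ \cite{Ma}. By (N4) there is a rank one vector $v\in V$ based in $\supp\nu$. Restrict $\nu$ to a small ball about $p(v)$. Then $\gamma_v$ has a chart neighbourhood $\mathcal V\subset\mathcal G$ consisting of rank one geodesics whose tangent vectors over $\supp\nu$ all lie in $V$. So no uniformly regular geodesic in $\mathcal V$ meets $\supp\nu$.

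Consider the X-ray transform $\mathcal Xf(\gamma):=\int_\gamma f$ for $f$ supported in a fixed ball. It is bounded from $H^1$ to $H^1$. Balls in $X$ are simple manifolds, so $\mathcal X^*\mathcal X$ is a pseudodifferential operator of order $-1$ \cite{SU}. Hence $\mathcal X$ is also bounded from $H^{-1/2}$ to $L^2$. By interpolation,
\[\Phi:=\mathcal X\nu\in H^s\quad\text{for some }s\in(0,1).\]
The function $\Phi\ge0$ is the density of the image in $\mathcal G$ of $\nu$ times the spherical measures on the fibres. So $\int_{\mathcal V}\Phi>0$, and every geodesic in $\supp\Phi$ meets $\supp\nu$.

Multiply $\Phi$ by a cutoff function in $\mathcal V$, keeping its integral positive. Let $\Phi_r$ be its mollification at scale $r$, with a compactly supported kernel that is nonnegative and is positive on the closed ball of radius $2$. By Lebesgue's density theorem and Egorov's theorem there are $c>0$ and a compact $A\subset\mathcal V$ of positive measure such that, for all small $r_0$, we have $\Phi_{r_0}\ge c$ within distance $r_0$ of $A$.

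Take $\mu$ from Proposition \ref{frostman} with $\epsilon=s/2$. Below, $c'$ denotes constants independent of $r_0$. Covering larger balls by balls of radius $r_0$ gives $\mu(B_r)\le c'r_0^{-s/2}r^{2n-2-s/2}$ for all $r$. Therefore
\[\|\mu\|_{H^{-s/2}}^2\le c'\iint|\gamma-\gamma'|^{s-(2n-2)}\,d\mu(\gamma)\,d\mu(\gamma')\le c'r_0^{-s/2}.\]
On the other hand, $\|\Phi_r-\Phi_{r_0}\|_{H^{s/2}}\le c'r_0^{s/2}$ for $r\le r_0$. So if $r_0$ is small,
\[\int\Phi_r\,d\mu\ge c-c'r_0^{s/4}>0\qquad\text{for all }r\le r_0.\]
Letting $r\to0$ shows that the compact sets $\supp\mu$ and $\supp\Phi$ intersect. A common point is a uniformly regular geodesic in $\mathcal V$ that meets $\supp\nu$. This is a contradiction.
\end{proof}

\begin{thebibliography}{RRW}\small
\bibitem[Ba]{Ba} W. Ballmann, \emph{Lectures on Spaces of Nonpositive Curvature}, DMV Seminar 25, Birkh\"auser, 1995.
\bibitem[BD]{BD} G. Bell, A. Dranishnikov, On asymptotic dimension of groups, \emph{Algebr. Geom. Topol.} 1 (2001).
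\bibitem[BF]{BF} M. Bestvina, K. Fujiwara, A characterization of higher rank symmetric spaces via bounded cohomology, \emph{Geom. Funct. Anal.} 19 (2009).
\bibitem[BGS]{BGS} W. Ballmann, M. Gromov, V. Schroeder, \emph{Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.
\bibitem[BS]{BS} S. Buyalo, V. Schroeder, Invariant subsets of rank 1 manifolds, \emph{Manuscripta Math.} 107 (2002).
\bibitem[BSW]{BSW} S. Buyalo, V. Schroeder, M. Walz, Geodesics avoiding open subsets in surfaces of negative curvature, \emph{Ergodic Theory Dynam. Systems} 20 (2000).
\bibitem[GW]{GW} M. Gerber, A. Wilkinson, H\"older regularity of horocycle foliations, \emph{J. Differential Geom.} 52 (1999).
\bibitem[Hu]{Hu} W. Hurewicz, Sur la dimension des produits cart\'esiens, \emph{Ann. of Math.} 36 (1935).
\bibitem[HWY]{HWY} Y. M. He, F. Wang, F. Yang, Liouville ergodicity for geodesic flows on complete noncompact surfaces of nonpositive curvature, arXiv:2612.22143.
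\bibitem[Ka]{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980).
\bibitem[Le]{Le} T. Lefeuvre, On the singular set of the geodesic flow on nonpositively curved surfaces, arXiv:2610.16612.
\bibitem[LL]{LL} F. Ledrappier, E. Lindenstrauss, On the projections of measures invariant under the geodesic flow, \emph{Int. Math. Res. Not.} 2003, no. 9.
\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem[Os]{Os} P. A. Ostrand, Covering dimension in general spaces, \emph{General Topology Appl.} 1 (1971).
\bibitem[Pe]{Pe} Ya. B. Pesin, Geodesic flows on closed Riemannian manifolds without focal points, \emph{Math. USSR-Izv.} 11 (1977).
\bibitem[PP]{PP} J. Parkkonen, F. Paulin, Prescribing the behaviour of geodesics in negative curvature, \emph{Geom. Topol.} 14 (2010).
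\bibitem[Re]{Re} B. Reinold, \emph{Vectors of Higher Rank on a Hadamard Manifold with Compact Quotient}, Dissertation, Universit\"at Z\"urich, 2003, arXiv:math/0311025.
\bibitem[RRW]{RRW} F. Rodriguez Hertz, J. Rodriguez Hertz, W. Wu, Ergodicity of the geodesic flow on nonpositively curved surfaces, arXiv:2610.27697.
\bibitem[Sch]{Sch} V. Schroeder, Bounded geodesics in manifolds of negative curvature, \emph{Math. Z.} 235 (2000).
\bibitem[SU]{SU} P. Stefanov, G. Uhlmann, Stability estimates for the X-ray transform of tensor fields and boundary rigidity, \emph{Duke Math. J.} 123 (2004).
\end{thebibliography}
\end{document}
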